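\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{proposition}[subsection]{Proposition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\T{{\mathbb T}}
\def\ord{\mathrm{ord}}
\def\cartier{\mathscr{C}_p}
\def\v#1{{\bf #1}}
\def\is{\equiv}

\title{Gauss congruences for general denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A classical refinement of Fermat's little theorem, usually named after Gauss, says that $a^{kp^s}\is a^{kp^{s-1}}\pmod{p^s}$ for every integer $a$. The same congruences hold for the expansion coefficients of certain rational functions. For example, the coefficients of
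\[
\frac1{1-x-y}=\sum_{k,l\ge0}\binom{k+l}{k}x^ky^l
\]
satisfy
\[
\binom{p^s(k+l)}{p^sk}\is\binom{p^{s-1}(k+l)}{p^{s-1}k}\pmod{p^s}.
\]
A rational function in $x_1,\ldots,x_n$ over $\Q$ is said to have the \emph{Gauss property} if its coefficients satisfy such congruences for almost all (that is, all but finitely many) primes $p$.

Write $\theta_i=x_i\frac{\partial}{\partial x_i}$. Beukers, Houben and Straub proved in \cite[Theorem 1.1]{BHS18} that for any non-zero rational functions $g_1,\ldots,g_m$ with $m\le n$ the determinant
\begin{equation}\label{jacobian}
\det\left(\frac{\theta_ig_j}{g_j}\right)_{i,j=1,\ldots,m}
\end{equation}
has the Gauss property. They asked whether every rational function with this property is a $\Q$-linear combination of such determinants \cite[Question 1.2]{BHS18}. For $n=1$ this is a theorem of Minton \cite{Mi14}; see \cite{DR25} for algebraic functions of one variable. In \cite{BHS18} the answer is shown to be positive for denominators which are linear in all variables but one, and for quadratic denominators in two variables.

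In \cite{BV21} Beukers and Vlasenko explained congruences of this type by means of the Cartier operator. Let $f=\sum f_{\v u}\v x^{\v u}$ be a Laurent polynomial over $\Z$ with Newton polytope $\Delta$, and put $\Delta_\Z=\Delta\cap\Z^n$. They showed that the Cartier operator fixes $1$ and all $\theta_if/f$ modulo derivatives \cite[Proposition 7.1]{BV21}. They also showed that if $\Delta_\Z$ consists of vertices only, then every $\v x^{\v u}/f$ with $\v u\in\Delta_\Z$ has the Gauss property \cite[Corollary 5.9]{BV21}. In their language, the congruences with $s=1$ for $P/f$ say that the coefficient vector of $P$ is fixed modulo $p$ by the Hasse--Witt matrix
\[
(\beta_p)_{\v u,\v v\in\Delta_\Z}=\mbox{coefficient of $\v x^{p\v v-\v u}$ in }f^{p-1}.
\]
For a single prime this matrix may have many fixed vectors. The difficulty is to decide which of them are independent of $p$.

In this paper we answer the question of Beukers, Houben and Straub for a set of denominators of density one, in any number of variables. We fix lattice polytopes $\Delta_1,\ldots,\Delta_r$ with $N$ lattice points in total, and let $f_j$ run over the Laurent polynomials over $\Z$ with support in $\Delta_j$. A statement holds for \emph{most} $(f_1,\ldots,f_r)$ if it fails for only $O(H^{N-1/2}\log H)$ of the $(2H+1)^N$ tuples with coefficients in $[-H,H]$. We call a lattice polytope in $\R^n$ \emph{rich} if it has an interior lattice point and the differences of its lattice points generate $\Z^n$. Polynomials of a given total degree $>n$, or of given degrees $\ge2$ in each variable, correspond to rich polytopes.

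Our main results are Theorems \ref{main1} and \ref{main2}. The first concerns rich polytopes. It says that for most $(f_1,\ldots,f_r)$ a function whose denominator is a product of powers of the $f_j$ has the Gauss property if and only if it is a $\Q$-linear combination of minors of the matrix $(\theta_if_j/f_j)$. The second concerns one polynomial with an arbitrary Newton polytope. It says that for most $f$ the functions $P/f$ with the Gauss property are exactly those with
\[
P=\sum_{\v u\in\Delta_\Z}\ell(\v u)f_{\v u}\v x^{\v u},
\]
where $\ell$ is affine on every face of $\Delta$ that has a lattice point in its relative interior. In both theorems the congruences modulo $p$ already imply those modulo all $p^s$.

The main step is Proposition \ref{fundamental}. It bounds the number of integers at which mod $p$ solutions of a differential equation can satisfy a linear relation that is independent of $p$. The bound depends neither on the size of the relation nor on the primes where it fails. In the proof we treat $t^p$ as a new variable. This is Stepanov's idea, which was applied to truncated solutions of differential equations by Mit'kin, Heath-Brown \cite{HB96}, and Ghosh and Ward \cite{GW12}. Those authors work with one prime. We combine many primes in one determinant, in the spirit of the determinant method \cite{HB02}, and use standard estimates from the theory of $G$-functions.

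There is a parallel with Hodge theory. After multiplication by $\frac{d\v x}{\v x}=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$, the functions \eqref{jacobian} become wedge products of forms $d\log g$. The question is thus an arithmetic counterpart of Beilinson's Hodge conjecture, which Asakura and Saito \cite{AS02} studied for generic open complete intersections. As in their work, the hypersurfaces $f_j=0$ may have any dimension and arbitrarily large genus, but special ones are left out. We do not settle the question for every denominator.

\section{Gauss congruences and formal expansion}

Let $f$ be a Laurent polynomial over $\Z$ with Newton polytope $\Delta$, and $P$ a Laurent polynomial over $\Q$. Choose a vertex $\v b$ of $\Delta$. Writing $f=f_{\v b}\v x^{\v b}(1+\cdots)$ and using the geometric series we obtain an expansion $P/f=\sum a_{\v k}\v x^{\v k}$.

\begin{definition}
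The function $P/f$ has the \emph{Gauss property} if for almost all primes $p$ we have
\begin{equation}\label{gauss}
a_{p^s\v k}\is a_{p^{s-1}\v k}\pmod{p^s}
\end{equation}
for all $\v k\in\Z^n$ and $s\ge1$. It has the \emph{Fermat property} if this holds with $s=1$.
\end{definition}

The Gauss property does not depend on $\v b$, see \cite[\S3]{BHS18}. As in \cite{BV21} we put $\cartier(\sum a_{\v k}\v x^{\v k})=\sum a_{p\v k}\v x^{\v k}$. The following lemma is a mod $p$ version of results in \cite[\S3]{BHS18}.

\begin{lemma}\label{fermat}
The function $P/f$ has the Fermat property if and only if
\begin{equation}\label{fixed}
\cartier(Pf^{p-1})\is P\pmod p
\end{equation}
for almost all $p$. In that case $P$ is supported in $\Delta$, and $P|_\eta/f|_\eta$ has the Fermat property for every face $\eta$ of $\Delta$.
\end{lemma}

\begin{proof}
From $f(\v x)^p\is f(\v x^p)$ we get $\cartier(P/f)\is\cartier(Pf^{p-1})/f \pmod p$, which gives the first statement. Let $\lambda$ be a linear form with maximum $\alpha$ on the support of $P$ and maximum $\beta$ on $\Delta$. For large $p$, \eqref{fixed} implies $p\alpha\le\alpha+(p-1)\beta$, so $\alpha\le\beta$. If $\lambda$ cuts out $\eta$, the terms of \eqref{fixed} with $\lambda=\beta$ give the same congruence for the restrictions.
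\end{proof}

\begin{definition}
A function $\ell:\Delta_\Z\to\Q$ is \emph{admissible} if it is affine on every face of $\Delta$, including $\Delta$ itself, which has a lattice point in its relative interior. We write $f_\ell=\sum\ell(\v u)f_{\v u}\v x^{\v u}$.
\end{definition}

\begin{proposition}\label{sufficient}
For every $f$ and every admissible $\ell$ the function $f_\ell/f$ has the Gauss property.
\end{proposition}

\begin{proof}
Let $p$ be an odd prime such that $p\nmid f_{\v b}$ and $\ell$ has values in $\Z_p$. Let $\v m=(m_{\v u})_{\v u\in\Delta_\Z}$ run over the non-zero integer vectors with $\sum m_{\v u}=0$ and $m_{\v u}\ge0$ for $\v u\ne\v b$. Put $M=-m_{\v b}$ and
\[
\v k(\v m)=\sum m_{\v u}\v u,\qquad \ell(\v m)=\sum m_{\v u}\ell(\v u),\qquad
c_{\v m}=\frac{(-1)^{M-1}(M-1)!}{\prod_{\v u\ne\v b}m_{\v u}!}.
\]
Applying $\sum\ell(\v u)f_{\v u}\frac{\partial}{\partial f_{\v u}}$ to the expansion of $\log f$ we find
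\[
\frac{f_\ell}f=\ell(\v b)+\sum_{\v m}T(\v m)\,\v x^{\v k(\v m)},\qquad T(\v m)=\ell(\v m)c_{\v m}\prod_{\v u} f_{\v u}^{m_{\v u}}.
\]
Suppose that $p^s$ divides $\v k(\v m)$ and let $j=\ord_p(\v m)$. We claim that
\begin{equation}\label{valuation}
\ord_p(\ell(\v m)c_{\v m})\ge\max(s-j,0).
\end{equation}
The sum of fractional parts $h_i=\sum_{\v u}\{m_{\v u}/p^i\}$ is an integer. It is zero for $i\le j$ and positive for $i>j$. Legendre's formula gives
\[
\ord_p(c_{\v m})=\sum_{i\ge1}(h_i-1)\ge-j.
\]
Since $p^j$ divides $\ell(\v m)$, this settles the case $j\ge s$.

Let $j<s$ and let $i$ be the largest integer with $j\le i\le s$ and $h_i\le1$. Then $\ord_p(c_{\v m})\ge s-i-j$, so it suffices to show that $p^i$ divides $\ell(\v m)$. This is clear if $i=j$. Otherwise $h_i=1$, and $\v w=\sum\{m_{\v u}/p^i\}\v u$ is a point of $\Delta$. It is a lattice point because $p^i$ divides $\v k(\v m)$. The face which has $\v w$ in its relative interior contains every $\v u$ that occurs with positive weight, and $\ell$ is affine on this face. Hence $\sum\{m_{\v u}/p^i\}\ell(\v u)=\ell(\v w)\in\Z_p$, and so $\ell(\v m)/p^i\in\Z_p$. This proves \eqref{valuation}.

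If $j=0$ we conclude that $T(\v m)\is0\pmod{p^s}$. Let $j\ge1$. When $p^j$ divides $a$, the integer $a!/(p^{a/p}(a/p)!)$ is congruent to $(-1)^a$ modulo $p^j$. It follows that $pc_{\v m}/c_{\v m/p}\is1\pmod{p^j}$. We also have $\ell(\v m)=p\,\ell(\v m/p)$ and $f_{\v u}^{m_{\v u}}\is f_{\v u}^{m_{\v u}/p}\pmod{p^j}$. Together with \eqref{valuation} this yields $T(\v m)\is T(\v m/p)\pmod{p^s}$. Summation over the finitely many $\v m$ with $\v k(\v m)=p^s\v k$ gives \eqref{gauss}.
\end{proof}

Affine functions $\ell$ give the span of $1$ and the $\theta_if/f$. When all lattice points are vertices every $\ell$ is admissible, which is the situation of \cite[Corollary 5.9]{BV21}.

\section{Cartier operator on complete intersections}\label{sec:cartier}

We need the Cartier operator on arbitrary smooth varieties, see \cite[\S7]{Ka70}. On a smooth variety of dimension $d$ over $\F_p$ with local coordinates $y_1,\ldots,y_d$ it is the additive map on rational $d$-forms given by
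\begin{equation}\label{local}
\cartier\Bigl(a^p\v y^{\v k}\frac{d\v y}{\v y}\Bigr)=
\begin{cases}a\,\v y^{\v k/p}\frac{d\v y}{\v y}&\mbox{if $p$ divides $\v k$},\\ 0&\mbox{otherwise}.\end{cases}
\end{equation}
It is independent of the coordinates, vanishes on exact forms and fixes all forms $d\log g_1\wedge\cdots\wedge d\log g_d$.

\begin{definition}
A rational form of top degree on a smooth variety over $\Q$ is \emph{Cartier-fixed} if its reduction modulo $p$ is fixed by $\cartier$ for almost all $p$.
\end{definition}

Thus $F$ has the Fermat property if and only if $F\frac{d\v x}{\v x}$ is Cartier-fixed on the torus $\T^n$.

\begin{lemma}\label{residues}
A Cartier-fixed form has at most a simple pole along any smooth divisor, and its residue is Cartier-fixed.
\end{lemma}

\begin{proof}
Let the divisor be $y_1=0$. By \eqref{local}, $\cartier$ turns a pole of order $e\ge2$ into a pole of order at most $1+(e-1)/p<e$. On forms with a simple pole it commutes with the residue.
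\end{proof}

Until the end of Section \ref{sec:relations} we {\it fix rich polytopes $\Delta_1,\ldots,\Delta_k$ with $1\le k<n$}. After a translation we may assume that $\v 0$ is an interior point of each of them. We put
\[
d=n-k,\qquad \Delta=\Delta_1+\cdots+\Delta_k,\qquad f=f_1\cdots f_k,\qquad f_1=g-t,
\]
where $g$ has no constant term. Let $Z\subset\T^n$ be given by $f_1=\cdots=f_k=0$. Choose a smooth projective toric variety whose fan refines the normal fans of all $\Delta_j$, and let $\overline Z$ be the closure of $Z$ in it.

For the moment we regard the $N$ coefficients of $f_1,\ldots,f_k$ as indeterminates. Let $R_0$ be the polynomial ring over $\Z$ which they generate, and $R=R_0[1/E]$ for a non-zero $E\in R_0$. By Bertini's theorem we can choose $E$ so that over $R$ the divisors $f_j=0$ and the toric boundary have relative simple normal crossings. Then the iterated residue
\[
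\omega_0=\mathrm{Res}_Z\Bigl(\frac1f\frac{d\v x}{\v x}\Bigr)
\]
is a nowhere vanishing $d$-form on $Z$. It is regular on $\overline Z$ because $\v 0$ is interior to $\Delta$. Replacing $E$ by a multiple we can also arrange the following.
\begin{itemize}
\item[(a)] There are forms $\omega_i=\v x^{\v u_i}\omega_0$, $1\le i\le m$, which give a basis of $H^d_{dR}(Z)$ for all complex values of the coefficients with $E\ne0$.
\item[(b)] The Gauss--Manin connection satisfies $E\nabla_{\partial/\partial t}\,\omega_j=-\sum_iB_{ij}\omega_i$ in $H^d_{dR}(Z/R)$, with $B_{ij}\in R_0$.
\item[(c)] The coordinate ring of $Z$ is a free $R$-module with a basis $\phi_1,\phi_2,\ldots$, and for some $l$ all $E\v x^{\v u}$ with $\v u\in\Delta_\Z$ lie in the $R_0$-span of $\phi_1,\ldots,\phi_l$.
\end{itemize}
Here (c) follows from generic freeness. By (b), a class $\sum z_i\omega_i$ is horizontal in the $t$-direction if and only if
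\begin{equation}\label{GM}
E\,\v z'=B\v z,
\end{equation}
where the prime denotes $\partial/\partial t$.

Let $\sigma$ be the $p$th power map of $R/pR$. Since the Cartier operator commutes with residues, its $R$-linear version on $Z$ sends $P\omega_0$ to $\cartier(Pf^{p-1})\,\omega_0^\sigma$, a form on $Z^\sigma$. The polynomial $\cartier(\v x^{\v u_j}f^{p-1})$ is supported in $\frac1p(\v u_j+(p-1)\Delta)$, hence in $\Delta$ when $p$ is large. We can therefore define an $l\times m$-matrix $\Gamma_p$ over $R/pR$ by
\[
\cartier(\v x^{\v u_j}f^{p-1})=\sum_{i=1}^l(\Gamma_p)_{ij}\,\phi_i^\sigma\qquad\mbox{on $Z^\sigma$}.
\]

\begin{proposition}\label{system}
\leavevmode
\begin{itemize}
\item[(i)] The entries of $E^p\Gamma_p$ are polynomials of degree $O(p)$, and $E\,\Gamma_p'=-\Gamma_pB$.
\item[(ii)] Give integer values to all coefficients except $t$, so that $E$ becomes a non-zero $q\in\Z[t]$. Then \eqref{GM} has regular singularities. For every prime with $q\not\is0\pmod p$ it is \emph{solvable at $p$}: its solutions at the $p$-adic generic point converge in the open unit disc.
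\end{itemize}
\end{proposition}

\begin{proof}
The coefficients of $f^{p-1}$ have degree $O(p)$. By (c), the coordinates of $E^p\v x^{\v u}$ with respect to the $\phi_i^\sigma$ are $p$th powers of fixed elements of $R_0$ for $\v u\in\Delta_\Z$. This gives the degree bound. In local coordinates $\v y$ on the fibres, $\nabla_{\partial/\partial t}$ acts on $a\,d\v y/\v y$ by differentiating $a$, up to an exact form. So it commutes with the Cartier operator. The forms $\phi_i^\sigma\omega_0^\sigma$ are horizontal, and the equation for $\Gamma_p$ follows from (b).

Regularity is \cite[Theorem 14.1]{Ka70}. The graded pieces of the weight filtration on $H^d_{dR}(Z)$ are subquotients of the cohomology of $\overline Z$ and of its closed boundary strata. These are smooth and projective over $\Z_p[t,1/q]$. Their connections therefore have a Frobenius structure and are solvable at $p$, see \cite[\S\S3, 7]{Ka73}. Solvability passes to subquotients and extensions.
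\end{proof}

We denote by $V$ the image of $H^d(\overline Z)$ in $H^d(Z)$, and identify cohomology classes with their coordinate vectors in the basis $\omega_i$.

\begin{lemma}\label{detect}
Give integer values to all coefficients, with $E\ne0$.
\begin{itemize}
\item[(i)] If $\v c\in\Q^m$ is the class of a regular Cartier-fixed form on $Z$, then there is $\v c^*\in\Q^l$ such that $\Gamma_p\v c\is\v c^*\pmod p$ for almost all $p$.
\item[(ii)] There is a finite set $\Sigma\subset V\cap\Q^m$ such that for almost all $p$ some $\v v\in\Sigma$ satisfies $\Gamma_p\v v\not\is0\pmod p$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write the form as $P\omega_0$ and let $\v c^*$ consist of the first $l$ coordinates of $P$ in the basis $\phi_i$. Then use that $\cartier$ vanishes on exact forms.

For (ii), let $\Sigma$ be the image of a basis of $H^d_{dR}(\overline Z/\Q)$. For almost all $p$ this basis reduces to a basis of $H^d_{dR}(\overline Z/\F_p)$, and the conjugate spectral sequence of $\overline Z/\F_p$ degenerates \cite[2.3.2]{Ka72}. Its edge map $H^d_{dR}(\overline Z/\F_p)\to H^0(\overline Z/\F_p,\Omega^d)$ is then surjective. It is non-zero because $\omega_0$ lies in the target. After restriction to $Z$ this map is the Cartier operator.
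\end{proof}

\section{Vanishing cycles}

Let $Y\subset\T^n$ be given by $f_2=\cdots=f_k=0$, with $Y=\T^n$ when $k=1$. Then $Z=Z_t$ is the fibre of $g:Y\to\C$ over $t$.

\begin{definition}
A tuple $(g,f_2,\ldots,f_k)$ with integer coefficients is \emph{good} if $q\ne0$, all critical points of $g$ on $Y$ are non-degenerate, and their critical values $t_1,\ldots,t_\mu$ are distinct and conjugate over $\Q$.
\end{definition}

We use Hilbert's irreducibility theorem in the following form \cite[\S\S3.3--3.4]{Se08}. Suppose that an irreducible variety over $\Q$ maps to affine $N$-space with finite generic fibre. Then its fibres over rational points outside a thin set consist of at most one Galois orbit. By Cohen's bound, a thin set has $O(H^{N-1/2}\log H)$ integer points in $[-H,H]^N$.

\begin{lemma}\label{thin}
The tuples which are not good form a thin set.
\end{lemma}

\begin{proof}
Since $\Delta_1$ is rich, the monomials of $g$ define an injective immersion $\iota$ of $\T^n$ into an affine space. For smooth $Y$, the pairs $(\v x,g)$ such that $\v x$ is a critical point of $g|_Y$ therefore form a vector bundle over $Y$. Its projection to the space of all $g$ is \'etale exactly at the non-degenerate critical points. By Sard's theorem a general $g$ has no others. The gradient of a critical value as a function of $g$ is $\iota(\v x)$, so for general $g$ the critical values are distinct.

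When $f_2,\ldots,f_k$ vary as well, we get a vector bundle over an open subset of a vector bundle over $\T^n$. This variety is irreducible, and Hilbert's theorem applies.
\end{proof}

We now {\it fix a good tuple and an integer $a$ with $q(a)\ne0$}. Cohomology has complex coefficients. Let $G$ be the Zariski closure of the monodromy group acting on $H^d(Z_a)$, and $G^\circ$ its identity component.

Because $\v 0$ is interior to $\Delta_1$, the equations of $\overline Z_t$ on the boundary orbits do not involve $t$. So $\overline Z_t$ is transversal to these orbits for every $t\in\C$. The family of all $\overline Z_t$ is proper over $\C$, and $Y$ is the complement in it of a divisor with relative normal crossings. Hence the theory of Lefschetz pencils \cite[\S\S5--6]{La81} applies to $g:Y\to\C$. The groups $H_i(Y,Z_a)$ vanish for $i\le d$, and $H_{d+1}(Y,Z_a)$ is spanned by thimbles bounded by vanishing cycles $\delta_1,\ldots,\delta_\mu$. The monodromy group is generated by the maps
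\[
T_j(\v c)=\v c\pm\langle\v c,\delta_j\rangle\,\delta_j^\vee,
\]
where $\delta_j^\vee\in V$ is Poincar\'e dual to $\delta_j$.

From \cite[\S\S3.2, 4.1, 4.2]{De71} we take the following facts.
\begin{itemize}
\item Logarithmic $d$-forms on $\overline Z_a$ inject into $H^d(Z_a)$.
\item The space $V$ is pure of weight $d$, and $H^d(\overline Z_a)\to V$ is injective on $H^{0,d}$.
\item The $G$-module $V$ is semisimple, and the image of $G^\circ$ in $GL(V)$ is a semisimple group.
\item The Hodge decomposition of $V^{G^\circ}$ is locally constant in $t$. This is the theorem of the fixed part, applied on a finite cover.
\end{itemize}

\begin{lemma}\label{invariants}
Each $T_j-1$ has rank one on $V$. The $G$-invariants in $H^d(Z_a)$ form the image of $H^d(\T^n)$, and $V^{G^\circ}=0$.
\end{lemma}

\begin{proof}
The form $\omega_0$ is the quotient by $dg$ of a nowhere vanishing $(d+1)$-form on $Y$. The integral of the latter over the $j$th thimble is asymptotic to a non-zero multiple of $(t-t_j)^{(d+1)/2}$ as $t\to t_j$. Its derivative $\int_{\delta_j}\omega_0$ is therefore not identically zero. It follows that $\langle V,\delta_j\rangle\ne0$, and that $\delta_j^\vee$ has a non-zero component of type $(0,d)$ for general $t$. This proves the first statement.

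Consequently a class is invariant if and only if it vanishes on all $\delta_j$, that is, if and only if it comes from $H^d(Y)$. The vanishing of relative homology, applied to $f_2,\ldots,f_k$ in turn, shows that $H^d(Y)=H^d(\T^n)$. (Here we may first perturb the coefficients to make the critical points non-degenerate, since this does not change the topology.) This proves the second statement.

As $H^d(\T^n)$ has weight $2d>d$, we get $V^G=0$. If $V^{G^\circ}\ne0$, then some $T_j$ acts non-trivially on it. By the theorem of the fixed part, $T_j-1$ is an endomorphism of this rational Hodge structure. Its image is spanned by the rational class $\delta_j^\vee$, which must then have type $(d/2,d/2)$ for all $t$. This contradicts the first paragraph.
\end{proof}

\begin{proposition}\label{orbit}
Suppose that $\v c\in H^d_{dR}(Z_a/\Q)$ does not come from $H^d(\T^n)$. Then the linear span of $G^\circ\v c$ contains $V$.
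\end{proposition}

\begin{proof}
Write $V=\bigoplus V_i$ with irreducible $G$-modules $V_i$. By Lemma \ref{invariants} each $T_j$ acts non-trivially on exactly one $V_i$, and this one contains $\delta_j^\vee$. So we get a partition of $\{1,\ldots,\mu\}$ into non-empty sets $J_i$. Let $G_i$ be the Zariski closure of the group generated by the $T_j$ with $j\in J_i$. It has the same image in $GL(V_i)$ as $G$, and it acts trivially on $H^d(Z_a)/V_i$.

We first show that $V_i$ is irreducible under $G_i^\circ$. Let $W\subset V_i$ be an irreducible $G_i^\circ$-submodule. We have $\dim W\ge2$, since a connected semisimple group has no non-trivial characters and $V^{G^\circ}=0$. For $j\in J_i$ the irreducible submodules $W$ and $T_jW$ have non-zero intersection, because $T_j-1$ has rank one. Hence $T_jW=W$, and so $W=V_i$.

Next we show that for every $i$ there is $j\in J_i$ with $T_j\v c\ne\v c$. Let $V'$ be the sum of the $V_i$ for which this is true. It is the smallest $G$-submodule modulo which $\v c$ is invariant, and it is non-zero by Lemma \ref{invariants}. As the singularities are regular, $V'$ corresponds to the smallest subconnection over $\C(t)$ modulo which the horizontal section through $\v c$ is rational. Since \eqref{GM}, $a$ and $\v c$ are defined over $\Q$, this subconnection is stable under $\mathrm{Aut}(\C)$. So is the set of points of $\C$ where it has non-trivial local monodromy, for these are the points where it has no basis of solutions in formal Laurent series. This set consists of the $t_j$ with $j\in J_i$ and $V_i\subset V'$. All $t_j$ are conjugate, so $V'=V$.

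Finally, the vectors $\gamma\v c-\v c$ with $\gamma\in G_i^\circ$ span a $G_i^\circ$-submodule of $V_i$. If it were zero, then $G_i^\circ$ would fix $\v c$ and, being normal in $G_i$, also $T_j\v c$ for $j\in J_i$. It would then fix a non-zero vector $T_j\v c-\v c$ of $V_i$, which is impossible. So this submodule is $V_i$.
\end{proof}

\section{Relations mod $p$}\label{sec:relations}

By a \emph{constant form} we mean a $\Q$-linear combination of the forms $d\log x_{i_1}\wedge\cdots\wedge d\log x_{i_d}$. In this section we prove the following theorem of Noether--Lefschetz type.

\begin{theorem}\label{main0}
For most $(f_1,\ldots,f_k)$, every regular Cartier-fixed $d$-form on $Z$ is the restriction of a constant form. More precisely, if $(g,f_2,\ldots,f_k)$ is good and has coefficients in $[-H,H]$, then this holds for all but $O((\log H)^C)$ integers $t\in[-H,H]$. The constants depend only on the polytopes.
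\end{theorem}

The arithmetic part of the proof uses nothing about $Z$ except its differential equation, so we state it separately. For an ordinary point $a$ of a linear differential system, let $G_a^\circ$ be the identity component of the Zariski closure of the monodromy group, acting on initial values at $a$.

\begin{proposition}\label{fundamental}
Let $m,e\ge1$ be integers and $H\ge3$. Let $q\ne0$ and the entries of the $m\times m$-matrix $B$ be polynomials in $\Z[t]$ of degree $\le e$ with coefficients bounded by $H^e$. Suppose that the system $q\v z'=B\v z$ has regular singularities and is solvable at every $p$ with $q\not\is0\pmod p$. For almost all $p$ let $W_p$ be a set of row vectors $\v w\in\F_p[t]^m$ of degree $\le ep$ such that $q\v w'=-\v wB$.

Call an integer $a$ with $q(a)\ne0$ \emph{special} if there exist $\v c\in\Q^m$ and a finite set $\Sigma\subset\Q^m$ in the linear span of $G_a^\circ\v c$ such that, for almost all $p$,
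\begin{itemize}
\item[(i)] $\v w(a)\v c=0$ for all $\v w\in W_p$,
\item[(ii)] $\v w(a)\v v\ne0$ for some $\v w\in W_p$ and $\v v\in\Sigma$.
\end{itemize}
Then there are $O((\log H)^{4m+4})$ special integers in $[-H,H]$. The implied constant depends only on $m$ and $e$.
\end{proposition}

\begin{proof}
Let $a_i$, $i\in I$, be the special integers in $[-H,H]$. We scale the corresponding vectors $\v c_i$ so that they lie in $\Z^m$. Let $U_i(t)$ be the fundamental matrix with $U_i(a_i)=1$, and put $\v z_i(t)=U_i(t)\v c_i$. Let $\mathscr P_D$ be the module of polynomials over $\Z$ in $y,z_1,\ldots,z_m$ of total degree $\le D$. Its rank $b(D)$ is at most $(D+1)^{m+1}$. Denote by $\mathscr M_D$ the image of the map
\begin{equation}\label{evaluation}
\Q(t)\otimes\mathscr P_D\to\prod_{i\in I}\Q((t-a_i)),\qquad P\mapsto\bigl(P(t,a_i,\v z_i(t))\bigr)_{i\in I},
\end{equation}
and by $h(D)$ its dimension over $\Q(t)$. We shall construct a matrix of Taylor coefficients which has large rank over $\Q$ and small rank modulo many primes.

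\medskip
\emph{Choice of $I$ and $D$.} Let $D_0$ be a multiple of $e+1$ of order of magnitude $\log H$, to be specified at the end. Choose $J$ with $D_0<2^J\le2D_0$ and put $D_1=2^JD_0$. We assume that $\#I>b(D_1)^2$ and derive a contradiction. As $D_1\le2D_0^2$, this will prove the proposition.

If $\mathscr M_{D_1}$ contains a non-zero element with at most $b(D_1)$ non-zero components, we remove the indices of these components from $I$. This lowers $h(D_1)$, so it can be repeated at most $b(D_1)$ times. We are left with a non-empty set $I$ such that
\begin{equation}\label{support}
\mbox{every non-zero element of $\mathscr M_{D_1}$ has more than $b(D_1)$ non-zero components.}
\end{equation}
Put $K=4^{m+1}$. We have $h(D_0)\ge1$ and $h(D_1)\le(D_1+1)^{m+1}\le K^J$. Hence one of the numbers $D=D_0,2D_0,\ldots,2^{J-1}D_0$ satisfies
\begin{equation}\label{doubling}
h(2D)\le Kh(D).
\end{equation}

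We fix $I$ and $D$, and let $M$ tend to infinity. Below, $O(1)$ denotes quantities bounded independently of $M$ and $p$. Let $A$ be the matrix whose columns are indexed by the products $P$ of a power $t^j$, $0\le j<M$, with a monomial in $\mathscr P_D$. Its rows are indexed by the pairs $(i,\nu)$ with $i\in I$ and $0\le\nu<M$. The corresponding entry is the coefficient of $(t-a_i)^\nu$ in $P(t,a_i,\v z_i(t))$.

\medskip
\emph{The rank over $\Q$.} We show that $A$ has rank at least $Mh(D)$ for large $M$. This is the usual Wronskian argument, compare \cite{BB85}. Let $P\in\Q[t]\otimes\mathscr P_D$ have degree $<M$ in $t$ and lie in the kernel of $A$. Suppose that its image under \eqref{evaluation} has $s>0$ non-zero components.

The functions $P(t,y,\v z(t))$, where $y\in\C$ and $\v z$ is any solution, span a space of dimension at most $b(D)$ which is stable under monodromy. Let $\Omega$ be its Wronskian. It has moderate growth and changes by constant factors under monodromy. So $d\Omega/\Omega$ is a rational form with simple poles. Its residues at ordinary points are non-negative, and at $s$ of the points $a_i$ they are at least $M-b(D)$. Their real parts are at least $-O(1)$ at the zeros of $q$, and at least $-b(D)M-O(1)$ at infinity. These bounds are uniform in $P$. The residue theorem gives
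\[
s(M-b(D))\le b(D)M+O(1),
\]
so $s\le b(D)$ for large $M$. This contradicts \eqref{support}. Thus $P$ lies in the kernel of \eqref{evaluation}. Now choose $h(D)$ monomials whose images form a basis of $\mathscr M_D$. Their products with $1,t,\ldots,t^{M-1}$ give independent columns of $A$.

\medskip
\emph{The rank modulo $p$.} Consider the set of all $\v c\in\C^m$ such that every polynomial in $\Q[t,\v z]$ which vanishes on $\v z_i(t)$ also vanishes on $U_i(t)\v c$. It is an algebraic set defined over $\Q$. By analytic continuation it contains $G_{a_i}^\circ\v c_i$. Let $X_i$ be an irreducible component which contains this orbit. All $X_i$ are defined over one number field.

For each large $p$ we choose a prime above $p$ and reduce the $X_i$ to varieties $X_{i,p}$ over $\overline\F_p$. By the Bertini--Noether theorem their coordinate rings $\mathscr O_i$ are domains. Moreover, $X_{i,p}$ contains $\v c_i$, and its linear span contains the set $\Sigma$ belonging to $a_i$. By (ii), a general $\overline\F_p$-linear combination $\v w$ of elements of $W_p$ has the property that the linear form $\v w(a_i)\v z$ is non-zero in $\mathscr O_i$ for every $i$.

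The Taylor coefficients of $U_i$ of order $<p$ are $p$-integral. We therefore have a ring homomorphism
\[
\overline\F_p[t,y,\v z]\to\mathscr R=\prod_{i\in I}\mathscr O_i[t]/(t-a_i)^p,\qquad P\mapsto\bigl(P(t,a_i,U_i(t)\v z)\bigr)_{i\in I}.
\]
Since $t^p-a_i=(t-a_i)^p$, the elements $t^p$ and $y$ have the same image. Let $\mathscr R_j$ be the image of the polynomials of degree $<p$ in $t$ and degree $\le j$ in $y,\v z$. Let $\rho(j)$ be the rank of the map $\mathscr R_j\to\prod_i\overline\F_p[t]/(t-a_i)^p$ given by evaluation at the points $\v c_i$. The function $\rho$ is non-decreasing, and for $p>M$ the rank of $A$ modulo $p$ is at most $\rho(D)$.

Let $L\in\mathscr R$ be the image of $\v w(t)\v z$. The differential equations show that $\v w(t)U_i(t)$ is constant modulo $(t-a_i)^p$. So the $i$th component of $L$ is $\v w(a_i)\v z$. Hence $L$ is not a zero divisor, and by (i) it vanishes at the points $\v c_i$. Replacing $t^p$ by $y$ we see that $L\mathscr R_j\subset\mathscr R_{j+e+1}$. It follows that
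\[
\rho(j+e+1)\le\dim\mathscr R_{j+e+1}-\dim\mathscr R_j.
\]
Summation over $j=D,D+e+1,\ldots,2D-e-1$ gives
\[
\frac D{e+1}\,\rho(D)\le\dim\mathscr R_{2D}.
\]

To bound the right-hand side, choose a basis of the kernel of \eqref{evaluation} in degree $2D$ which lies in $\Z[t]\otimes\mathscr P_{2D}$. It has $b(2D)-h(2D)$ elements. For large $p$ they remain independent over $\F_p(t)$, and they map to zero in $\mathscr R$ by the definition of $X_i$. Each of them has $p-O(1)$ multiples by powers of $t$ of degree $<p$. Hence $\dim\mathscr R_{2D}\le p\,h(2D)+O(1)\le2p\,h(2D)$. With \eqref{doubling} we get $\rho(D)\le2(e+1)Kp\,h(D)/D$. Put $\kappa=1/(4(e+1)K)$. Then for large $M$,
\begin{equation}\label{rankdrop}
\mbox{$A$ has rank at most $\tfrac12Mh(D)$ modulo every prime $p$ with $M<p\le\kappa DM$.}
\end{equation}

\medskip
\emph{The size of the entries.} We have $\v z^{(\nu)}=q^{-\nu}B_\nu\v z$ with matrices $B_\nu$ over $\Z[t]$. Put $d_\nu=\mathrm{lcm}(1,\ldots,\nu)$ and recall that $d_\nu\le\exp(2\nu)$. Let $p\nmid q(a_i)$. Then the system is solvable at $p$, and the theorem of Dwork and Robba \cite[Chapter IV, \S3]{DGS94} says that the coefficients of $d_\nu^{m-1}B_\nu/\nu!$ are $p$-integral. For the primes dividing $q(a_i)$ we use $\ord_p(\nu!)\le\nu$. So $q(a_i)^{2\nu}d_\nu^m$ is a denominator for the $\nu$th Taylor coefficient of $\v z_i$.

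If $\nu_1\ge\cdots\ge\nu_D\ge0$ have sum $<M$, then $\nu_j\le M/j$. Hence the rows $(i,\nu)$ of $A$ become integral after multiplication by
\[
q(a_i)^{2M}\prod_{j=1}^Dd_{\lfloor M/j\rfloor}^{\,m}.
\]
The polynomial $q(a_i+\tau)$ has integer coefficients, bounded by a fixed power of $H$, and a non-zero constant term. So it has no zeros in a disc whose radius is a fixed negative power of $H$. By Cauchy's estimate, the entries of the resulting integer matrix are at most
\[
\exp\bigl(C_1M(\log H+\log D)+O(1)\bigr)
\]
in absolute value, where $C_1$ depends only on $m$ and $e$. The sizes of the $\v c_i$ affect only the term $O(1)$.

\medskip
\emph{Conclusion.} The integer matrix has a non-zero minor of size $S=Mh(D)$. By \eqref{rankdrop}, this minor is divisible by $p^{\lceil S/2\rceil}$ for all primes $M<p\le\kappa DM$. Therefore
\[
\frac S2\sum_{M<p\le\kappa DM}\log p\ \le\ S\log S+S\bigl(C_1M(\log H+\log D)+O(1)\bigr).
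\]
Divide by $SM$ and let $M\to\infty$. The prime number theorem gives
\[
\kappa D-1\le2C_1(\log H+\log D).
\]
This is false for all $D\ge C_2\log H$, with $C_2$ depending only on $m$ and $e$. Taking for $D_0$ the least multiple of $e+1$ above $C_2\log H$ we get the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}.]
Fix a good tuple with coefficients in $[-H,H]$. We apply Proposition \ref{fundamental} to the direct sum of \eqref{GM} and the trivial system of rank $l$. For $W_p$ we take the rows of the block matrix $(q^p\Gamma_p\mid-q^p\cdot 1_l)$. By Proposition \ref{system} the assumptions are satisfied, with $e$ depending only on the polytopes.

Let $a\in[-H,H]$ be an integer with $q(a)\ne0$. Let $\omega$ be a regular Cartier-fixed form on $Z_a$ with class $\v c$. Suppose that $\v c$ does not come from $H^d(\T^n)$. By Lemma \ref{detect}(i) there is a vector $(\v c,\v c^*)$ which satisfies condition (i). By Proposition \ref{orbit} the span of $G^\circ\v c$ contains $V$; its proof shows that $V$ is spanned by the differences $\gamma\v c-\v c$. So the span of the orbit of $(\v c,\v c^*)$ contains $V\oplus0$, and Lemma \ref{detect}(ii) gives condition (ii). Thus $a$ is special.

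If $a$ is not special, then $\v c$ is the class of a constant form $\xi$. By Lemma \ref{residues} the form $\omega-\xi|_{Z_a}$ is logarithmic on $\overline Z_a$. Its class is zero, so it vanishes. Since $q$ has boundedly many zeros, this proves the second statement. The first follows from Lemma \ref{thin} and Cohen's bound.
\end{proof}

\section{Classification}

We now come to the main results. Among the minors of a matrix we count the empty minor $1$.

\begin{theorem}\label{main1}
Let $\Delta_1,\ldots,\Delta_r\subset\R^n$ be rich polytopes. For most $(f_1,\ldots,f_r)$ the following conditions on $F\in\Q[x_1^{\pm1},\ldots,x_n^{\pm1},1/(f_1\cdots f_r)]$ are equivalent.
\begin{itemize}
\item[(i)] $F$ has the Gauss property.
\item[(ii)] $F$ has the Fermat property.
\item[(iii)] $F$ is a $\Q$-linear combination of minors of the $n\times r$-matrix $(\theta_if_j/f_j)$.
\end{itemize}
\end{theorem}

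\begin{proof}
Up to sign, the minors are the determinants \eqref{jacobian} formed from $n$ of the functions $x_1,\ldots,x_n,f_1,\ldots,f_r$. So (iii) implies (i) by \cite[Theorem 1.1]{BHS18}. Clearly (i) implies (ii).

For $I\subset\{1,\ldots,r\}$ let $Z_I\subset\T^n$ be given by $f_j=0$ for $j\in I$. For most tuples the hypersurfaces $f_j=0$ form a divisor with simple normal crossings, and
\begin{equation}\label{constant}
\mbox{on each $Z_I$ every regular Cartier-fixed form is the restriction of a constant form.}
\end{equation}
For $I=\emptyset$ this follows from Lemma \ref{fermat} with $f=1$. For $0<\#I<n$ it is Theorem \ref{main0}. Let $\#I=n$. The family of all $Z_I$ is a vector bundle over $\T^n$, so by Hilbert's theorem $Z_I$ is empty or the spectrum of a number field for most tuples. A Cartier-fixed $0$-form is an element $\alpha$ of this field with $\alpha^p\is\alpha\pmod p$ for almost all $p$. Then almost all primes split completely in $\Q(\alpha)$, and so $\alpha\in\Q$.

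Now suppose that (ii) holds. Then $\omega=F\frac{d\v x}{\v x}$ is Cartier-fixed. By Lemma \ref{residues} it has simple poles, and its iterated residues along the $Z_I$ are Cartier-fixed. Assume that these residues vanish whenever $\#I>k$, which is true for $k=n$. For $\#I=k$ the residue along $Z_I$ is then regular. By \eqref{constant} it is the restriction of a constant form $\xi_I$. The form
\[
\omega-\sum_{\#I=k}\ \bigwedge_{j\in I}d\log f_j\wedge\xi_I
\]
is again Cartier-fixed, and its residues vanish whenever $\#I\ge k$. Repeating this for $k=n,n-1,\ldots,0$ we arrive at the zero form. So $\omega$ is a $\Q$-linear combination of wedge products of the forms $d\log f_j$ and $d\log x_i$, which is (iii).
\end{proof}

For a single polynomial no condition on the polytope is needed.

\begin{theorem}\label{main2}
Let $\Delta\subset\R^n$ be any lattice polytope. For most $f$ with support in $\Delta$ the following conditions on $F\in\Q[x_1^{\pm1},\ldots,x_n^{\pm1},1/f]$ are equivalent.
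\begin{itemize}
\item[(i)] $F$ has the Gauss property.
\item[(ii)] $F$ has the Fermat property.
\item[(iii)] $F=f_\ell/f$ for an admissible function $\ell$.
\end{itemize}
In particular, the rational row vectors fixed by the Hasse--Witt matrix $\beta_p$ modulo almost all $p$ are exactly the vectors $(\ell(\v u)f_{\v u})_{\v u\in\Delta_\Z}$ with $\ell$ admissible.
\end{theorem}

\begin{proof}
By Proposition \ref{sufficient} we only need to deduce (iii) from (ii). Most $f$ are squarefree and have all $f_{\v u}\ne0$. Lemmas \ref{residues} and \ref{fermat} then show that $F=f_\ell/f$ for some function $\ell:\Delta_\Z\to\Q$.

Let $\eta$ be a face of positive dimension with a lattice point in its relative interior. We may assume that this point is $\v 0$. By Lemma \ref{fermat} the function $f_\ell|_\eta/f|_\eta$ has the Fermat property. Take a basis of the lattice $\Lambda$ generated by $\eta\cap\Z^n$ and use the corresponding monomials as new variables. This preserves \eqref{fixed}, because $\Lambda\cap p\Z^n=p\Lambda$ for almost all $p$. With respect to $\Lambda$ the polytope $\eta$ is rich. By Theorem \ref{main1} with $r=1$, for most $f$ the polynomial $f_\ell|_\eta$ is a linear combination of $f|_\eta$ and the $\theta_if|_\eta$. This means that $\ell$ is affine on $\eta$. There are finitely many faces, so (iii) follows. The last statement is \eqref{fixed} in matrix form.
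\end{proof}

\begin{remark}
If $\Delta$ has a lattice point in its relative interior, every admissible function is affine. Theorem \ref{main2} then answers the question of Beukers, Houben and Straub positively for most $f$. For other polytopes it still lists all functions with the Gauss property, but we do not know whether each $f_\ell/f$ is a linear combination of determinants \eqref{jacobian}.
\end{remark}

\section{Example}

Consider
\[
f=t+\sum_{i=1}^n\Bigl(a_ix_i+\frac{b_i}{x_i}\Bigr),\qquad n\ge2.
\]
Its Newton polytope is rich, and its lattice points are $\v 0$ and the $2n$ vertices. Let $P$ be supported in $\Delta$. When $p$ divides none of the $a_i,b_i$, the congruence \eqref{fixed} holds automatically at the vertices. What remains is the single condition
\[
\mbox{constant term of }Pf^{p-1}\ \is\ \mbox{constant term of }P\pmod p.
\]
So for each such prime the vectors fixed by $\beta_p$ form a space of dimension at least $2n$ over $\F_p$. By Theorem \ref{main2}, for most $f$ the rational vectors fixed modulo almost all $p$ form a space of dimension only $n+1$. It is spanned by
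\[
f,\quad a_1x_1-\frac{b_1}{x_1},\quad\ldots,\quad a_nx_n-\frac{b_n}{x_n}.
\]

Exceptional denominators do occur. Take $n=2$ and $a_1b_1=a_2b_2\ne0$. Then
\[
f=t+h\cdot\Bigl(1+\frac{b_2}{a_1x_1x_2}\Bigr),\qquad h=a_1x_1+a_2x_2,
\]
and a short calculation gives
\[
\frac{\theta_1f\cdot\theta_2h-\theta_2f\cdot\theta_1h}{fh}=\frac{b_2/x_2-b_1/x_1}f.
\]
The right-hand side therefore has the Gauss property for every $t$, although its numerator is not in the above span. It is still a determinant \eqref{jacobian}, but this determinant involves a function $h$ which does not appear in the denominator. Thus the word `most' cannot be removed from Theorems \ref{main1} and \ref{main2}.

\end{document}
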